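\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\thy}{\mathbb{T}}
\newcommand{\ops}{\mathcal{K}}
\newcommand{\grph}{\mathcal{G}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\iscontr}{\operatorname{IsContr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\transp}{\mathsf{transp}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\unglue}{\mathsf{unglue}}
\newcommand{\refl}{\mathtt{refl}}

\title[Regularity is Inconsistent with Structural Kan Operations]
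{Regularity is Inconsistent with Structural Kan Operations in
Univalent Cubical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cubical type theory of Cohen, Coquand, Huber and
M\"ortberg, with a hierarchy of universes, becomes inconsistent when the
eliminator for path types is given the computation rule of identity
types. That rule amounts to regularity: transport along a constant line
is the identity. Cartesian cubical type theory and the theory underlying
Cubical Agda are also inconsistent with regularity.

The main result is that this does not depend on the particular
algorithms used. Regularity is inconsistent whenever the Kan operations
at univalence types, and at composites in a universe, are given by
formulas in the Kan operations of their constituents. We make no
assumption of constructivity, canonicity or decidability.
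\end{abstract}

\maketitle

\section{Introduction}

In cubical type theory \cite{cchm} an equality is a path, that is, a map
out of an interval. The eliminator $J$ is derived from transport along
lines of types, and transport is one of the \emph{Kan operations}, which
are computed by recursion on the type. These recursive equations are
what give canonicity in the presence of univalence \cite{huber,chs}.
However, the computation rule for $J$ holds only up to a path. To make it
definitional one needs \emph{regularity}, the rule that transport along
a constant line is the identity.

Early versions of cubical type theory were regular. The rule was dropped
after Licata found that it was not respected by the construction of the
universe; see the account in \cite[Section 1]{swan}. It has survived in
systems that give up something else. Awodey's model \cite{awodey} has no
universes, XTT \cite{xtt} is not univalent, and Arend \cite{arend} has
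regularity and univalence but lacks canonicity.

The closest earlier result to ours is due to Swan \cite{swan}. He proved
that path types cannot be identity types in a large class of univalent
models in presheaf assemblies, and that in certain presheaf models they
can be only if excluded middle holds. He went on to propose the
hypothesis that no type theory combines univalence and higher inductive
types, good computational properties, and path types that are identity
types. His semantic counterexamples are obstructions to constructivity,
and they concern one style of model. As he points out, they leave open
whether cubical type theory can be extended by suitable further
equations, and whether a univalent universe can be constructed in a
regular cubical type theory after all.

We show that both are impossible as long as the Kan operations are
computed in the usual manner. Call a cubical type theory
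\emph{structural} if its Kan operations at the types that implement
univalence, and at composites in a universe, are given by some formulas
in the Kan operations of the constituent types. We prove that \emph{every
structural theory with a regular transport is inconsistent} (theorem
\ref{thm:main}). The formulas are arbitrary, the interval may be De
Morgan or Cartesian, and there may be any number of Kan operations, only
one of which is assumed regular. In particular, adding regularity to any
of the theories in \cite{cchm,abcfhl,agda}, with a hierarchy of
universes, gives a proof of $0 = 1$ (theorem \ref{thm:existing}). This
proves Swan's hypothesis, with a stronger conclusion, for structural
theories. We do not prove it for arbitrary type theories.

Regularity always holds up to homotopy, so we use an invariant of paths
that is finer than their homotopy class. We call a line of types
\emph{collapsing} if transport across it is definitionally a constant
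function. The argument has two parts.
\begin{enumerate}
\item In a structural theory, a composite of lines is collapsing as soon
as one of them is. Using univalence we find a contractible type of types
whose contraction consists of collapsing lines.
\item Regularity yields a formula for a path between the two ways of
transporting around a square of types. We show that any such formula
has to use the contraction on one of two degenerate squares. On these
same squares, regularity prevents the path from being collapsing.
\end{enumerate}

\section{General Set Up}
\label{sec:setup}

Let $\thy$ be a dependent type theory with $\Pi$-types and $\Sigma$-types
(both with $\eta$), natural numbers, and a cumulative hierarchy of
universes $U_0 : U_1 : \cdots$. It has interval variables, cofibrations,
systems and path types as in \cite{cchm} or \cite{abcfhl}, and it may have
any further types, terms and equations. We write $\equiv$ for
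definitional equality. Terms are regarded as fully annotated, and we
never assume that type formers are injective. We say $\thy$ is
\emph{inconsistent} if $\Path_\nat(0,1)$ has an element in the empty
context.

We assume that path types support the basic results of \cite{hottbook},
including univalence. We also assume two standard consequences of Kan
filling. A line of types with a contractible end is contractible
throughout, and over a line of propositions any elements at the two ends
are joined by a line.

The interval may have connections and a reversal, with cofibrations
generated by $r = 0$ and $r = 1$. Alternatively it may be Cartesian, with
cofibrations generated by $r = s$. A cofibration is \emph{true} if it
holds identically in this logic, and an interval term \emph{vanishes} if
it is identically $0$. By \emph{closed} we always mean having no free
interval variables. We write $\partial x$ for $(x = 0) \vee (x = 1)$, and
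use the following facts.
\begin{enumerate}
\item[(D1)] A closed interval term is $0$ or $1$, and a closed cofibration
is true or false.
\item[(D2)] A disjunction is true only if one of its disjuncts is.
\item[(D3)] If a cofibration $\psi(x)$ in one variable is not true, then
it entails $\partial x$. Hence $\psi(r)$ can be true only when $r$ is
the constant $0$ or $1$.
\end{enumerate}
Every cofibration is a finite union of faces, and assuming a face amounts
to substituting for interval variables. We will use systems to split
into faces without comment.

\begin{definition}
A \emph{Kan operation} is a primitive or derived term former
\[
\kappa^{k : p \to q}\, A\, [\psi \mapsto u]\, a \;:\; A(q).
\]
Here $A(k)$ is a line of types, $p$ and $q$ are interval terms, the
\emph{base} $a$ belongs to $A(p)$, and the \emph{tube} $u(k) : A(k)$ is
given on the cofibration $\psi$, where it satisfies $u(p) \equiv a$. The
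operation commutes with substitution, is equal to $u(q)$ on $\psi$, and is
equal to $a$ when $p$ and $q$ are equal. It may be restricted to a class
of triples $(p,q,\psi)$ closed under substitution. It may also be of one
of two special kinds.
\begin{enumerate}
\item A \emph{homogeneous} operation requires $A$ to be constant in $k$.
\item A \emph{tubeless} operation requires $A$ to be constant in $k$ on
$\psi$. It has no argument $u$, whose place is taken by $a$.
\end{enumerate}
We omit $[\psi \mapsto u]$ when $\psi$ is false.
\end{definition}

We fix a set $\ops$ of Kan operations. We next say what it means to build
a term from these operations uniformly.

A \emph{signature} consists of sort symbols, term symbols and equations.
A sort symbol $S$ stands for a family of types $S(\vec{\imath}\,)$ indexed
by interval variables only. A term symbol takes interval terms, and
elements or lines of elements of sorts, to an element of a sort. Each
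symbol is given on some cofibration, called its extent. An
\emph{instance} interprets the symbols by types and terms of $\thy$, in a
context of term variables, so that the equations hold.

\begin{definition}
A \emph{formula} over a signature is an expression built from the term
symbols, systems, and operations in $\ops$ along lines of the form
$S(\vec{r}(k))$, subject to the following conditions.
\begin{enumerate}
\item It is well sorted. That is, symbols are used only within their
extents, and sorts count as equal only by virtue of equality of
interval terms and the equations between sorts in the signature. The
constancy conditions on operations are understood in this sense.
\item In every instance, it and its subexpressions are well typed in
$\thy$ at their sorts.
\end{enumerate}
\end{definition}

Note that any equation of $\thy$ may be used to show that the faces in a
formula match. We measure the \emph{size} of a formula ignoring interval
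terms and cofibrations, so that it is invariant under substitution for
interval variables. Consider a formula under no cofibration assumptions.
If it is a system, or a Kan operation with $\psi$ true or with $p$ equal
to $q$, then in every instance it is equal to a fixed smaller formula of
the same sort. For systems this is (D2). Otherwise we call it
\emph{reduced}. Our inductions on size therefore only need to treat
reduced formulas.

\begin{definition}
Let $A$ be a type, and suppose that a type $T$ and a map
$f \colon T \to A$ are given on $\varphi$. A \emph{glueing} of $T$ to $A$
is a type $G$ with a map $\out \colon G \to A$, and with an element
$\inn(t,a) : G$ whenever $a : A$ and, on $\varphi$, $t : T$ and
$f(t) \equiv a$. We require $\out(\inn(t,a)) \equiv a$, and on $\varphi$
we require
\[
G \equiv T, \qquad \out \equiv f, \qquad \inn(t,a) \equiv t.
\]
The \emph{components} of $g : G$ are $\out(g) : A$ and, on $\varphi$, the
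element $g : T$.
\end{definition}

When $\varphi$ is false, $\inn$ and $\out$ make $A$ a definitional retract
of $G$.

A \emph{contraction} of $X$ consists of a centre $c : X$ and lines
$\gamma(t,j)$ for $t : X$, with $\gamma(t,0) \equiv t$ and
$\gamma(t,1) \equiv c$. An \emph{equivalence} is a map $f \colon X \to B$
with a contraction of each fibre $\Sigma_{t : X} \Path_B(f(t),y)$. It can
be presented by five term symbols: one for $f$, two for the components of
the centre, and two for the components of the contracting lines.

\begin{definition}
\label{def:structural}
We say $(\thy, \ops)$ is \emph{structural} if the following hold, where
all glueings commute with substitution.
\begin{enumerate}
\item[(S1)] At a constant $\Sigma$-type, every operation in $\ops$
commutes with the first projection.
\item[(S2)] Given $B : U_n$ and, on $r = 0$, a type $X : U_n$ with an
equivalence $e$ from $X$ to $B$, there is a glueing
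$V_r(X,B,e) : U_n$ of $X$ to $B$ along $e$. The Kan operations at these
types are computed by formulas.
\item[(S3)] A tubeless operation in $\ops$ is the identity on $U_n$. For
any other $\kappa \in \ops$, the type
$\kappa^{j : p \to q}\, U_n\, [\varphi \mapsto T]\, A$ is a glueing of
$T(q)$ to $A$, along a map given by a formula in the sort $T(j)$ and one
input. The Kan operations at these types are computed by formulas.
\end{enumerate}
The phrase \emph{computed by formulas} means the following. Consider an
operation of $\ops$ applied along a line $G(k)$ of the glueings in
question. The \emph{shape} of this term consists of its interval terms
and cofibrations and the operation used, including those that form $G$,
and for (S3) the level $n$. Each shape has a signature. Its sorts are $X$
and $B$ for (S2), and $A$ and $T(j)$ with $T(p) = A$ on $\varphi$ for
(S3), all indexed by $k$ and the ambient interval variables. Its term
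symbols are the components of the base and tube, which we call
\emph{inputs}, and for (S2) the five parts of $e$. Its equations are those
needed to form the term, with any constancy condition imposed on these
data. We require formulas $\Phi'$ and $\Phi$ for each shape, such that
every term of that shape is definitionally equal to $\inn(\Phi',\Phi)$ in
the corresponding instance.
\end{definition}

The notation $V$, and the separate treatment of the two kinds of glueing,
follow Angiuli, Hou and Harper \cite{afh}. In \cite{cchm} both kinds are
$\Glue$ types.

\begin{definition}
\label{def:regular}
A \emph{regular transport} is a tubeless operation $\tr \in \ops$, defined
whenever $\psi$ is false and either $q = 0$ or $(p,q) = (0,1)$, with the
following properties.
\begin{enumerate}
\item If $A$ does not depend on $k$, then
$\tr^{k : p \to q}\, A\, a \equiv a$.
\item It obeys the usual rule at path types of universes. That is, there
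is an operation $\kappa_0 \in \ops$ with a tube, whose glueing map in
(S3) for $(p,q) = (0,1)$ is $\tr^{1 \to 0}$, such that
\[
\bigl(\tr^{k : 0 \to 1} \Path_{U_n}(A_0,A_1)\, P\bigr)\, x \equiv
\kappa_0^{k : 0 \to 1}\, U_n\,
[x = 0 \mapsto A_0,\ x = 1 \mapsto A_1]\, (P\, x).
\]
\end{enumerate}
\end{definition}

We will check in section \ref{sec:existing} that the standard theories
satisfy everything above except the first clause of definition
\ref{def:regular}.

\section{Collapsing Lines of Types}

In this section and the next we assume only that $\thy$ is structural.
Lines have no free interval variables other than their own.

\begin{definition}
\begin{enumerate}
\item A \emph{move} along a line $A(k)$ is a function
$a \mapsto \kappa^{k : p \to q}\, A\, a$, where $\kappa \in \ops$ and
$\{p,q\} = \{0,1\}$.
\item A \emph{null word} is a composite of zero or more moves along a
constant line. It is specified by a list of triples $(\kappa,p,q)$, and
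so makes sense at any type.
\item A \emph{crossing} of a line of types $L$ is a move along
$L(\rho(k))$ for some $\rho$ with $\rho(0) \neq \rho(1)$, by an
operation that is not homogeneous.
\item We say $L$ is \emph{collapsing} if every crossing $F$ is constant,
meaning that $F(a) \equiv F(a')$ for fresh variables $a$ and $a'$.
\end{enumerate}
\end{definition}

If $L$ is collapsing and $\rho(0) \neq \rho(1)$, then clearly so is
$L(\rho(x))$.

We need some terminology for a term
$t(x) = \kappa^{k : p \to q}\, A\, [\psi \mapsto u]\, a$ whose only free
interval variable is $x$, where $\psi$ is not true. Its \emph{open box} is
the following linear graph. There is an edge for the base $a(x)$. Unless
$\kappa$ is tubeless, there is also an edge for $u(k,\epsilon)$ for each
$\epsilon \in \{0,1\}$ with $\psi(\epsilon)$ true. The end
$k = p(\epsilon)$ of this edge is attached to the end $\epsilon$ of the
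base. Let $v_\epsilon$ be the end $k = q(\epsilon)$ of the tube edge at
$\epsilon$ if there is one, and the end $\epsilon$ of the base otherwise.
The \emph{pieces} of $t$ are the edges lying between $v_0$ and $v_1$.

We say the end $\epsilon$ is \emph{forced} if $\psi(\epsilon)$ is true or
$p(\epsilon) = q(\epsilon)$. In that case $t(\epsilon)$ is the element at
$v_\epsilon$. Otherwise it is obtained from that element by a move along
$A(k,\epsilon)$.

\begin{lemma}
\label{lem:composite}
Let $L(x) = \kappa^{j : p \to q}\, U_n\, [\varphi \mapsto T]\, A$, where
$\varphi$ is not true. If one of the pieces of $L$ is collapsing, then so
is $L$.
\end{lemma}

\begin{proof}
If $\kappa$ is tubeless then $L$ is equal to its only piece. Otherwise let
$F$ be a crossing along $L(\rho(k))$, and let $a$ be a variable. By
symmetry suppose that $F$ goes from $L(0)$ to $L(1)$. By (S3) we have
$F(a) \equiv \inn(\Phi',\Phi)$ for closed formulas whose only term symbols
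are the components of $a$.

By (D3), $\varphi(\rho(k))$ is not true, so the sort $T$ can only be used
over a constant value of $k$. Hence every line of sorts runs along a
single edge of the open box of $L$. By (D1), a closed reduced Kan
operation is a move. So by induction on size, every closed formula is
equal to a sequence of moves applied to an input, and the sorts it passes
through trace out a walk in the open box.

We can take the walk to begin at $v_0$. Indeed, if $\varphi(0)$ is false
then the only input is $\out(a)$, which lies at $v_0$. If $\varphi(0)$ is
true then $a$ lies at $v_0$, and $\out(a)$ is obtained from it by the
glueing map, which is again a sequence of moves. At the other end, if
$\varphi(1)$ is true then $F(a) \equiv \Phi'$, and $\Phi'$ lies at $v_1$.
If it is false then $F(a)$ is a fixed function of $\Phi$, which lies at
$v_1$.

A walk from $v_0$ to $v_1$ passes from one end of each piece to the other.
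So $F$ is a composite of functions, one of which is a crossing of the
collapsing piece. Hence $F$ is constant.
\end{proof}

We now fix a context $\Gamma$ of term variables and a contractible type
$Y : U_n$ in it, with a point $b : Y$. We write $U$ for $U_n$ and $U^+$ for
$U_{n+1}$. From now on instances take their types in $U^+$.

Let $X$ have a contraction $(c,\gamma)$. The constant map $X \to Y$ at $b$
has fibres $X \times \Path_Y(b,y)$. We contract them componentwise, using
$(c,\gamma)$ on the first factor and a contraction of the second factor
chosen once and for all. This gives an equivalence $e_X$, and we write
$V_r(X)$ for $V_r(X,Y,e_X)$.

The point of this choice is that it separates the two sorts in (S2). The
$X$-valued parts of $e_X$ are $c$ and $\gamma$, which ignore their
$Y$-valued arguments. The $Y$-valued parts ignore their $X$-valued
arguments. So for these equivalences a formula of sort $X$ simplifies to
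one built from the inputs of sort $X$, $c$, $\gamma$, systems and Kan
operations in $X$. A formula of the other sort does not depend on the
inputs of sort $X$.

\begin{lemma}
\label{lem:vmove}
Suppose that $r(k)$ does not vanish, and that $X(k)$ is given on
$r(k) = 0$, together with a contraction with centre $c(k)$. Let $F$ be a
move from $p$ to $q$ along $V_{r(k)}(X(k))$, by an operation that is not
homogeneous.
\begin{enumerate}
\item If $r(q) = 0$, there is a null word $w$ such that
$F(a) \equiv w(c(q))$ for a variable $a$.
\item If $r(p) = 0$, then $F$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(a) \equiv \inn(\Phi',\Phi)$ as in (S2). If $r(q) = 0$, then
$F(a) \equiv \Phi'$, a closed formula of sort $X(q)$, which we simplify as
above. By (D3) every line in the sort $X$ is constant. The only possible
input of sort $X$ lies in $X(p)$, and $p \neq q$. So a closed reduced
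formula of sort $X(q)$ is $c(q)$, or $\gamma(t,0) \equiv t$, or
$\gamma(t,1) \equiv c(q)$, or a move along a constant line applied to $t$,
where $t$ is a smaller closed formula of sort $X(q)$. The first part
follows by induction.

For the second part we may now assume $r(q) = 1$. Then $F(a)$ is a fixed
function of $\Phi$, which depends on $a$ only through $\out(a)$. Since
$r(p) = 0$, we have $\out(a) \equiv b$.
\end{proof}

Let $W := \Sigma_{Z : U} \iscontr(Z)$, which is a type in $U^+$. We say a
line in $W$ is \emph{collapsing} if its first projection is. By (S1),
lemma \ref{lem:composite} also holds for Kan operations in the constant
type $W$.

Note that $V_1(X)$ does not depend on $X$, since $X$ is then given on the
false cofibration. We call this type $Y'$. It is contractible, being an
end of the line $V_j(Y)$, and it has $Y$ as a definitional retract.

\begin{lemma}
\label{lem:contraction}
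There is a contraction $(c_W,\gamma_W)$ of $W$, where the first projection
of $c_W$ is $Y'$, with the following property. Let $z(x)$ be any line in
$W$. If $r(x)$ does not vanish, and $r(0) = 0$ or $r(1) = 0$, then
$\gamma_W(z(x),r(x))$ is collapsing.
\end{lemma}

\begin{proof}
Take $c_W$ to be $Y'$ with any contraction. An element $z$ of $W$ is a type
$Z$ with a contraction, and we take the first component of
$\gamma_W(z,j)$ to be $V_j(Z)$. A second component with the correct ends
exists because $\iscontr(V_j(Z))$ is a line of propositions.

Now consider a crossing of $\gamma_W(z(x),r(x))$, from $p$ to $q$ along
$\rho$. By (D3) the term $r(\rho(k))$ does not vanish, and it is $0$ at $p$
or at $q$. So the crossing is constant by lemma \ref{lem:vmove}.
\end{proof}

We always equip $W$ with this contraction, and write $D(i)$ for $V_i(W)$.
Thus $D$ is a line in $U^+$ from $W$ to $Y'$.

\section{Formulas that Produce Collapsing Lines}

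We next show that a formula can only connect two unrelated inputs by
using the contraction. To detect which input a term comes from, we use
two variables $y_0, y_1 : Y$.

\begin{definition}
A closed term of type $Y$ in context $\Gamma, y_0, y_1$ \emph{has colour}
$\epsilon$ if it is definitionally equal to $w(y_\epsilon)$ for some null
word $w$.
\end{definition}

Null words preserve colours. We will work under the following hypothesis,
which we will eventually refute from regularity.
\begin{equation}
\label{eq:star}
\text{No term has both colours.} \tag{$*$}
\end{equation}

The \emph{signature of a finite graph} $\grph$ has one sort $X$, symbols
$c$ and $\gamma$ for a contraction of $X$, a constant for each vertex, and
for each edge a line between the corresponding constants. We regard $c$ as
an additional, isolated vertex.

\begin{lemma}
\label{lem:traverse}
Assume \eqref{eq:star}. Let $t(x)$ be a formula over the signature of
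$\grph$, and let $v_0$ and $v_1$ be vertices such that in every instance
$t(\epsilon)$ is equal to a null word applied to $v_\epsilon$. Suppose that
$t$ is not collapsing in some instance where $(X,c,\gamma)$ is
$(W,c_W,\gamma_W)$. Then $v_0$ and $v_1$ are connected by edges that are
not collapsing in that instance.
\end{lemma}

\begin{proof}
Let $C$ be the set of vertices connected to $v_0$ by such edges. Define a
second instance with $X := Y$, by sending the vertices in $C$ to $y_0$ and
all others to $y_1$. Since $Y$ is contractible, we can interpret the edges
and find a contraction with the prescribed centre.

We claim that if a formula $s(x)$ is not collapsing in the first instance,
then $s(0)$ and $s(1)$ have a common colour in the second. We use induction
on size.

The claim is clear for a vertex. Suppose $s$ is $e(r(x))$ for an edge $e$.
If $r(0) = r(1)$, its ends are the same vertex. Otherwise $e$ is not
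collapsing, so its ends are both in $C$ or both outside $C$.

Suppose $s$ is $\gamma(s'(x),r(x))$. If $r$ vanishes then $s \equiv s'$ in
both instances, and we use the induction hypothesis. Otherwise lemma
\ref{lem:contraction} gives $r(0) = r(1) = 1$, so both ends are $c$.

Finally, suppose $s$ is a reduced Kan operation. By lemma
\ref{lem:composite} no piece is collapsing. The pieces are smaller
formulas, so the two ends of each have a common colour. Adjacent pieces
have definitionally equal ends, so by \eqref{eq:star} this colour is the
same for all pieces. Each end of $s$ is a null word applied to an end of a
piece, and so has this colour too.

This proves the claim. Applying it to $t$, and using \eqref{eq:star}
again, we see that $v_1$ has the same colour as $v_0$, and so lies in $C$.
\end{proof}

We apply this to Kan operations along $D$. Consider a term
\[
t(x) = \kappa^{k : p \to q}\, D(r(k,x))\, [\psi \mapsto u]\, a,
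\]
where $\psi$ is not true and $r$ meets any constancy condition required by
$\kappa$. Suppose that $r(q(x),x)$ vanishes, so that $t$ is a line in $W$.
We say the end $\epsilon$ is \emph{$r$-inner} if it is forced or
$r(k,\epsilon)$ vanishes.

\begin{lemma}
\label{lem:inner}
Assume \eqref{eq:star}. Suppose that $t$ is not collapsing and that one of
its ends is $r$-inner. Then both ends are $r$-inner, $r$ vanishes on every
piece, and none of the pieces is collapsing as a line in $W$.
\end{lemma}

\begin{proof}
The term $r$ restricts to $r(p(x),x)$ on the base and to $r(k,\epsilon)$ on
a tube edge. Let $\grph$ consist of those vertices and edges of the open
box on which $r$ vanishes. By (D3), the $W$-valued components of $a$ and
$u$ are precisely an interpretation of $\grph$ in $W$. Take the formula
$\Phi'$ given by (S2) for this shape, and simplify it as described before
lemma \ref{lem:vmove}. We obtain an expression over the signature of
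$\grph$, whose value in this instance is $t$.

Moreover, every instance $X$ of the signature of $\grph$ comes from a term
of the same shape along $V_r(X)$. Namely, we define the base and tube by
applying $\inn(-,b)$ to the given vertices and edges. So the expression is
a formula, and we can read off its ends in every instance. If $\epsilon$ is
$r$-inner, then $v_\epsilon$ belongs to $\grph$, and the end is either
$v_\epsilon$ or a move along the constant line $X$ applied to $v_\epsilon$.
If $\epsilon$ is not $r$-inner, then the end is a null word applied to $c$,
by lemma \ref{lem:vmove}.

Now apply lemma \ref{lem:traverse}. Since $c$ is isolated and one end is
$r$-inner, both are. Hence $v_0$ and $v_1$ are connected by edges of $\grph$
that are not collapsing. Since the open box is a linear graph, these edges
include all the pieces.
\end{proof}

\section{The Inconsistency}

The \emph{signature of a square} has one sort $E(i,j)$ and one constant
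$o : E(1,1)$. We use three instances of it. The first two are the
degenerate squares
\[
E_1(i,j) := D(i), \qquad E_2(i,j) := D(j),
\]
in which a formula of sort $E(0,0)$ in one variable gives a line in $W$.

The third is in context $\Gamma, y_0, y_1$. Give $Y$ a contraction with
centre $y_1$ and put $X(j) := V_j(Y)$. This is a line of contractible types,
and we give $X(j)$ a contraction with centre $\inn(y_0,b)$. Put
\[
E_*(i,j) := V_i(X(j)).
\]
In all three instances $E(1,1)$ is $Y'$, and we take any point of it for
$o$.

We have $E_*(0,0) \equiv Y$, and the colour of an element records the
direction from which it arrived. More precisely, consider a move along
$E_*(r(k),s(k))$ that ends at $(0,0)$, by an operation that is not
homogeneous. Lemma \ref{lem:vmove} gives the following.
\begin{enumerate}
\item[(C0)] If $r$ does not vanish, then the result has colour $0$, since
the centre of $X(0)$ is $y_0$.
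\item[(C1)] If $r$ vanishes and $s$ does not, then the result has colour
$1$, since the line is then $V_{s(k)}(Y)$.
\end{enumerate}

\begin{lemma}
\label{lem:square}
Assume \eqref{eq:star}. Let $t(x)$ be a formula of sort $E(0,0)$ that is
collapsing in neither $E_1$ nor $E_2$. Then $t(0)$ and $t(1)$ have a common
colour in $E_*$.
\end{lemma}

\begin{proof}
We use induction on size. Since $o$ has the wrong sort, a reduced formula
is a Kan operation along some $E(r(k,x),s(k,x))$, with $\psi$ not true. We
apply lemma \ref{lem:inner} to $r$ in $E_1$ and to $s$ in $E_2$. It shows
that either both ends are $r$-inner or neither is, and likewise for $s$.

If neither end is $r$-inner, then both have colour $0$ by (C0).

If both ends are $r$-inner and neither is $s$-inner, then neither is forced.
So $r(k,\epsilon)$ vanishes and $s(k,\epsilon)$ does not, for each
$\epsilon$. Both ends have colour $1$ by (C1).

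In the remaining case both ends are $r$-inner and $s$-inner. By lemma
\ref{lem:inner} the pieces are then formulas of sort $E(0,0)$ that are
collapsing in neither $E_1$ nor $E_2$. By the induction hypothesis and
\eqref{eq:star}, all their ends have a common colour in $E_*$. At an end
that is not forced, both $r(k,\epsilon)$ and $s(k,\epsilon)$ vanish. So each
end of $t$ is a null word applied to an end of a piece, and has the same
colour.
\end{proof}

We now use regularity for the first time.

\begin{theorem}
\label{thm:collapse}
Suppose that $\thy$ is structural and has a regular transport. For every
contractible type $Y : U_n$ in a context $\Gamma$ of term variables there are
null words $w_0$ and $w_1$ such that
\[
\Gamma,\ y_0 : Y,\ y_1 : Y \vdash w_0(y_0) \equiv w_1(y_1) : Y.
\]
\end{theorem}

\begin{proof}
Suppose not, so that \eqref{eq:star} holds. We will contradict lemma
\ref{lem:square}.

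We first note that for a null word $w$, the constant line at $w(c_W)$ is not
collapsing. By (S1) its first projection is the constant line at $w(Y')$, and
by regularity one of its crossings is the identity. By (S3), $Y'$ is a
definitional retract of $w(Y')$, and hence so is $Y$. So if the identity on
$w(Y')$ were constant we would have $y_0 \equiv y_1$, against
\eqref{eq:star}.

Next, for any square $E$ in $U^+$ and $o : E(1,1)$, define
\begin{align*}
H(i,x) &:= \kappa_0^{j : 0 \to 1}\, U^+\,
  [x = 0 \mapsto E(i,0),\ x = 1 \mapsto E(i,j)]\, E(i,0), \\
a &:= \tr^{j : 1 \to 0}\, E(1,j)\, o, \\
g(x) &:= \tr^{i : 1 \to 0}\, H(i,x)\;
  \inn([x = 0 \mapsto a,\ x = 1 \mapsto o],\, a), \\
N(x) &:= \out(g(x)) \;:\; E(0,0).
\end{align*}
The glueing map of $H(i,x)$ is the identity at $x = 0$, by regularity, and is
transport along $E(i,j)$ at $x = 1$. So $g$ is well typed. By (S3), $N$ is
equal to a formula in the constituents of $H$ and the inputs $a$ and $o$.
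Substituting for these, we see that $N$ is given by a formula over the
signature of a square. Its ends are
\begin{align*}
N(0) &\equiv \tr^{i : 1 \to 0}\, E(i,0)\,
  \bigl(\tr^{j : 1 \to 0}\, E(1,j)\, o\bigr), \\
N(1) &\equiv \tr^{j : 1 \to 0}\, E(0,j)\,
  \bigl(\tr^{i : 1 \to 0}\, E(i,1)\, o\bigr).
\end{align*}
In $E_*$ these have colours $0$ and $1$ respectively, by (C0) and (C1). It
therefore suffices to show that $N$ is collapsing in neither $E_1$ nor $E_2$.

In $E_2$ the type $H(i,x)$ does not depend on $i$. So regularity gives
$N(x) \equiv a$, and $a$ has the form $w(c_W)$ by lemma \ref{lem:vmove}. We
saw above that this line is not collapsing.

For $E_1$, given any $X : U^+$, write
\[
K_X(x) := \kappa_0^{j : 0 \to 1}\, U^+\,
[x = 0 \mapsto X,\ x = 1 \mapsto X]\, X.
\]
Applying both clauses of definition \ref{def:regular} to $\refl_X$ gives
$K_X(x) \equiv X$. In $E_1$ we therefore have
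$H(i,x) \equiv K_{D(i)}(x) \equiv D(i)$. By lemma \ref{lem:vmove}, $g(x)$ is a
constant line of the form $w(c_W)$, and so is not collapsing.

It remains to pass from $g$ to $N$. This needs an argument, because we have
not assumed that $\out \colon K_X(x) \to X$ is the identity. Let
$h(x) : K_X(x)$ be any line, and put $e(x) := \out(h(x))$. On $\partial x$ the
glueing map is the identity, so both components of $h$ are given by $e$. By
regularity and (S3),
\[
h(x) \equiv \tr^{z : x \to 0}\, K_X(z)\, h(x) \equiv M[e](x),
\]
where $M$ is a fixed expression over the signature of the graph with two
vertices and one edge $e$. Every line $e$ in $X$ arises in this way, from
$h(x) := \inn(e(x),e(x))$. So $M$ is a formula, and
$M[e](\epsilon) \equiv e(\epsilon)$ in every instance. Now take $X := W$ and
$h := g$. Then $M[N] \equiv g$ is not collapsing, so by lemma
\ref{lem:traverse} neither is $N$.
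\end{proof}

If all null words are the identity, this is already equality reflection. In
general we finish with an argument in the spirit of Kraus
\cite[Section 8.4]{keca} and Swan \cite[Section 6]{swan}, using a definitional
equality between types to make a term well typed.

\begin{theorem}
\label{thm:main}
Every structural cubical type theory with a regular transport is
inconsistent.
\end{theorem}

\begin{proof}
Apply theorem \ref{thm:collapse} to
$Y := \Sigma_{Z : U_0} \Path_{U_0}(\nat,Z)$ in the empty context. Substitute
$(\nat,\refl)$ for $y_1$, and substitute for $y_0$ first a pair of variables
$(Z,P)$ and then $(\nat,\refl)$. This gives $w_0(Z,P) \equiv w_0(\nat,\refl)$.
By (S1) we get
\[
Z : U_0,\ P : \Path_{U_0}(\nat,Z) \vdash w_0(Z) \equiv w_0(\nat) : U_0.
\]
By (S3) there are terms $s_Z \colon Z \to w_0(Z)$ and
$r_Z \colon w_0(Z) \to Z$, not involving $P$, such that $r_Z \circ s_Z$ is
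definitionally the identity. So the following defines a function
$F \colon Y \to \nat$.
\[
F(Z,P) := r_\nat\bigl(s_Z(\tr^{k : 0 \to 1}\, (P\, k)\, 0)\bigr)
\]
For a loop $P$ at $\nat$, the value $F(\nat,P)$ is the transport of $0$ along
$P$. This is $0$ for $\refl$. It is path equal to $1$ for the loop that
univalence assigns to the transposition of $0$ and $1$. Since $Y$ is
contractible, we obtain a path from $0$ to $1$.
\end{proof}

\section{Regularity in Existing Cubical Type Theories}
\label{sec:existing}

Published algorithms also use Kan operations at auxiliary types, such as the
fibres of an equivalence. We first check that this does not take us outside
the class of formulas. Given a signature, its \emph{generated theory} is the
type theory with its sorts, term symbols and equations, together with $\Pi$,
$\Sigma$ and path types, systems, and the Kan operations with their usual rules
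at these three type formers.

\begin{proposition}
\label{prop:unfold}
In the generated theory, every term that has no free term variables and whose
type is a sort is equal to a formula.
\end{proposition}

\begin{proof}
We use Tait's computability method. There are no universes, and sorts depend
only on interval terms. So after splitting into faces each type is built from
sorts in a definite way, which is unaffected by substituting for term
variables. By recursion on this structure we define when a term without free
term variables is \emph{computable}. At a sort, it must be equal to a formula.
At a $\Sigma$-type, both projections must be computable. At a path type, its
application to a fresh interval variable must be. At a $\Pi$-type, it must take
computable arguments to computable values, after any interval substitution and
restriction to a cofibration. A type is computable if the end points of the
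path types in it are computable whenever its bound variables are replaced by
computable terms.

Computability is preserved by equality, interval substitution, restriction and
forming systems. The rules for $\Pi$, $\Sigma$ and path types express the
applications and projections of a Kan operation in terms of Kan operations at
the immediate constituents of the type. So by induction on the structure of the
type, Kan operations along computable lines preserve computability. Induction
on terms and types now shows that each becomes computable when its variables
are replaced by computable terms. Term symbols cause no difficulty, since they
take formulas to formulas.
\end{proof}

\begin{theorem}
\label{thm:existing}
Each of the following theories, taken with a cumulative hierarchy of universes,
becomes inconsistent if we add the rule that transport along a constant line is
definitionally the identity.
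\begin{enumerate}
\item The cubical type theory of Cohen, Coquand, Huber and M\"ortberg
\cite{cchm}.
\item Cartesian cubical type theory \cite{abcfhl}, where transport means
composition from any $p$ to any $q$ with an empty tube.
\item The theory with $\hcomp$ and $\transp$ that underlies Cubical Agda
\cite{chm,agda}. Here the rule is needed only for $\transp$ with the false
cofibration.
\end{enumerate}
In the first two cases we can derive equality reflection for path types of
small types, and hence $0 \equiv 1 : \nat$.
\end{theorem}

\begin{proof}
Let $\ops$ consist of the primitive Kan operations together with $\tr$, defined
as follows. In the Cartesian theory, $\tr$ is transport. In the other two,
$\tr^{0 \to 1}$ is transport, and $\tr^{k : p \to 0} A$ is transport along
$A(p \wedge \neg k)$. The latter is the identity at $p = 0$ by regularity, and it
inherits its computation rules from those of transport by substitution.

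Condition (S1) is part of the rule for $\Sigma$-types in each theory. For (S2)
take $V_r(X,B,e) := \Glue\, [r = 0 \mapsto (X,e)]\, B$. We recall the rule for
$\Glue$ from \cite{cchm}. The composite
$\comp^i\, (\Glue\, [\varphi \mapsto (T,f)]\, A)\, [\psi \mapsto u]\, u_0$ is
$\mathsf{glue}\, [\varphi(1) \mapsto t_1]\, a_1$, where
$\delta := \forall i.\varphi$ and
\begin{align*}
a' &:= \comp^i\, A\, [\psi \mapsto \unglue\, u]\, (\unglue\, u_0), \\
v(i) &:= \mathsf{fill}^i\, T\, [\psi \mapsto u]\, u_0 && \text{on } \delta, \\
\omega(j) &:= \comp^i\, A\,
  [\psi \mapsto f\, u,\ j = 1 \mapsto f\, v]\, (f\, u_0) && \text{on } \delta, \\
a_1 &:= \comp^j\, A(1)\,
  [\varphi(1) \mapsto \alpha(j),\ \psi \mapsto \unglue\, u(1)]\, a'.
\end{align*}
Here $(t_1,\alpha)$ is defined on $\varphi(1)$. It extends the partial element
$[\delta \mapsto (v(1),\omega),\ \psi \mapsto (u(1),\refl)]$ of the fibre of $f$
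over $a'$, and is obtained by composing from the centre along the contraction.
All of these are terms of the generated theory, so $t_1$ and $a_1$ are given by
formulas by proposition \ref{prop:unfold}. The rules for $\Glue$ in
\cite{abcfhl,agda} differ in detail. However, they too use only the components of
the arguments, the equivalence, and Kan operations at $A$, at $T$ and at types
formed from these by $\Pi$, $\Sigma$ and $\Path$. So the proposition applies to
them as well. It also absorbs any difference in the orientation of the paths in
the definition of equivalence.

For (S3), in each theory a composite in a universe is a $\Glue$ type. Its map is
transport backwards along the tube, and the proof that this is an equivalence is
a term of the generated theory. In the Cartesian theory there is a further face
$p = q$, on which the base is glued to itself. Substituting these data into the
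rule for $\Glue$ gives a term of the generated theory, and we apply proposition
\ref{prop:unfold} again. The tubeless operations are the identity on universes:
for $\transp$ this is one of its rules, and for $\tr$ it is regularity. The second
clause of definition \ref{def:regular} is the rule for transport in path types,
where $\kappa_0$ is the primitive composition, or $\hcomp$ in the third theory. So
theorem \ref{thm:main} applies.

In the first two theories every null word is the identity. Apply theorem
\ref{thm:collapse} to $Y := \Sigma_{z : A} \Path_A(a,z)$ in the context
$A : U_n,\ a : A$. For any path $P$ from $a$ to $a'$ we get
$(a,\refl) \equiv (a',P)$, and so $a \equiv a'$.
\end{proof}

\begin{remark}
In \cite{cchm} the eliminator $J$, for a motive $C$ and a path $P$, is transport
along $C(P\, i, \langle j \rangle P(i \wedge j))$. For $P = \refl$ this line is
constant, and every constant line arises in this way. So the computation rule for
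this eliminator is equivalent to regularity, and it too is inconsistent.
\end{remark}

\begin{remark}
For the rule displayed above one can write out the line $N$ in the instance
$E_1$. Let $\ell$ be the loop that the contraction of $W$, oriented as in
\cite{cchm}, assigns to its own centre. Then
\[
N(x) \equiv \comp^j\, W\,
\bigl[\partial x \mapsto \comp^l\, W\, [j = 1 \mapsto \ell(l)]\, c_W\bigr]\, c_W.
\]
This loop runs backwards along $\ell$ and then forwards again, so it is homotopic
to a constant. Nevertheless, transport along its first projection factors through
a constant function.
\end{remark}

\section{Conclusion}

\subsection{Routes to Regularity that are Ruled Out}

Swan \cite[Section 7.2]{swan} lists three ways in which his hypothesis might fail.
The first is to add computation rules to cubical type theory so that its path types
become identity types. Theorem \ref{thm:existing} shows that this cannot be done for
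the existing eliminator. Since $\ops$ may contain operations that are not regular,
theorem \ref{thm:main} also rules out adding a second, regular transport with
structural rules of its own. The second way is to construct a univalent universe in a
regular theory. Theorem \ref{thm:main} shows that no choice of formulas achieves this
for a hierarchy of universes, and its proof uses only $U_0$, $U_1$ and $U_2$.

Since the conclusion is inconsistency, it applies to every model of these rules,
whether classical or constructive. It also persists when higher inductive types or
any other features are added.

\subsection{Routes that are Not Ruled Out}

Our argument depends on the computation rules in (S2) and (S3). It says nothing
against theories such as that of Arend \cite{arend}, which do without them. Nor does
it conflict with classical models in which every monomorphism is a cofibration. There
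one can define a filler by cases on whether a line is degenerate, and such a
definition is not a formula.

For the same reason we have not shown that canonicity and decidable type checking are
themselves incompatible with regularity and univalence. We have shown that a theory
with all these properties must depart from definition \ref{def:structural} or from
the usual rule for transport in path types. For instance, its rules might inspect the
terms they are applied to, or it might have primitive operations other than filling
open boxes along a line.

\end{document}
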